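\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newenvironment{pf}{\noindent\textbf{Proof}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{The evolution of uniform random planar graphs\\ by local switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_{n,m}$ be a uniformly random labelled planar graph with $n$ vertices and $m$ edges.
Dowden described how the probability that $P_{n,m}$ has a given component, or a given subgraph, depends on $\frac mn$.
We give a short, self-contained proof of this description.
Two local operations, one removing an edge and one removing a vertex, replace the growth constants and appearance theorems on which the earlier proofs depend.
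\end{abstract}

\section{Introduction}

Write $\cP(n,m)$ for the set of planar graphs on $[n]=\{1,\ldots,n\}$ with $m=m(n)\le 3n-6$ edges, and $P_{n,m}$ for a uniformly random member of this set.
The main result of Dowden~\cite{dowejc} is the classification in Tables~\ref{cpttab} and~\ref{subtab}.
For a fixed connected planar graph $H$, it says when the probability of finding $H$ in $P_{n,m}$, as a component or as a subgraph, tends to $0$, tends to $1$, or stays away from both.

The counting arguments in~\cite{dowejc} rest on a good deal of earlier work.
Their chief input is the theorem of Gerke, McDiarmid, Steger and Wei{\ss}l~\cite{ger} that $P_{n,\lfloor qn\rfloor}$ typically has linearly many `appearances' (pendant copies) of $H$ when $1<q<3$.
This is needed uniformly in $q$, and its proof uses the existence and continuity of the growth constant $\lim (|\cP(n,\lfloor qn\rfloor)|/n!)^{1/n}$, together with uniform convergence to it.
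A second appearance theorem for $\frac mn$ near $3$, a bound on pendant edges, a connectivity theorem and two bounds on the number of components are taken from the thesis~\cite{dow}.
The extension to surfaces by Dowden, Kang and Spr\"ussel~\cite{dks} also goes through two appearance theorems.
In parts of the range, much finer information comes from asymptotic enumeration, as in the work of Gim\'enez and Noy~\cite{gim} and of Kang and \L uczak~\cite{kl}.

Here we shall prove the whole classification from textbook facts about plane graphs, without estimating $|\cP(n,m)|$ at all.
We also recover the stronger statements in~\cite{dowejc} that lie behind some entries, namely the two exponential bounds and the results on connectivity.
The one case left open in~\cite{dowejc} is not treated.

The idea is that appearances were needed mainly as a supply of spare vertices and edges, and that no special configuration is required for this.
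From \emph{every} planar graph with linearly many faces we can remove an edge, and from \emph{every} planar graph with linearly many edges we can remove a vertex, with little double-counting.
The obstacle is that there may be far more than $n$ places from which a missing edge or vertex could have come.
We avoid it by rewiring the graph so that the whole change lies among the neighbours of one vertex of bounded degree.

\medskip

These operations are described in Section~\ref{tools}.
Lower and upper bounds for components follow in Sections~\ref{low} and~\ref{up}, and subgraphs are treated in Section~\ref{sub}.
Several of the later constructions are adapted from~\cite{dow,dowejc,msw}, and are credited where they occur.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
 & $e(H)<|H|$ & $e(H)=|H|$ & $e(H)>|H|$ \\ \hline
$0<\liminf\frac mn\le\limsup\frac mn\le1$ & $1$ (Thm \ref{tree}) & $*$ (Thms \ref{positive}, \ref{cyccpt}) & $0$ (Thm \ref{cyccpt}) \\ \hline
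$1<\liminf\frac mn\le\limsup\frac mn<3$ & \multicolumn{3}{c|}{$*$ (Thms \ref{positive}, \ref{conn})} \\ \hline
$\frac mn\to3$ & \multicolumn{3}{c|}{$0$ (Thm \ref{conn})} \\ \hline
\end{tabular}
\caption{The probability that some component of $P_{n,m}$ is isomorphic to $H$. An entry $0$ or $1$ is a limit, and $*$ means $\liminf>0$ and $\limsup<1$.}\label{cpttab}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
 & $e(H)<|H|$ & $e(H)=|H|$ & $e(H)>|H|$ \\ \hline
$0<\liminf\frac mn\le\limsup\frac mn<1$ & $1$ (Thm \ref{tree}) & $*$ (Thms \ref{positive}, \ref{sparse}) & $0$ (Thm \ref{sparse}) \\ \hline
$\frac mn\to1$ & $1$ (Thm \ref{tree}) & $1$ (Thm \ref{critical}) & left open in \cite{dowejc} \\ \hline
$\liminf\frac mn>1$ & \multicolumn{3}{c|}{$1$ (Thm \ref{dense})} \\ \hline
\end{tabular}
\caption{The probability that $P_{n,m}$ contains a copy of $H$ (a subgraph isomorphic to $H$).}\label{subtab}
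\end{table}

\section{Removing Edges, Removing Vertices \& Adding Edges}\label{tools}

In this section we shall see how to remove an edge, remove a vertex and add an edge.
Lemma~\ref{room} then combines the three operations.

Let $\kappa(G)$ be the number of components of $G$.
Besides the Jordan curve theorem, we use the following standard facts (see Chapter~4 of~\cite{die}).
\begin{itemize}
\item A planar graph on $r\ge1$ vertices has at most $3r-3$ edges, and at most $2r$ if it is bipartite.
If $r\ge4$, it is a spanning subgraph of a triangulation, which has $3r-6$ edges and $2r-4$ faces, no two with the same corners.
\item A drawing of $G\in\cP(n,m)$ has $m-n+\kappa(G)+1$ faces, and each edge borders at most two of them.
Unless $G$ is a forest, the boundary of every face contains a cycle.
\item Planarity is preserved by joining one vertex of a face to any others of that face, and by adding an edge between two components.
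\end{itemize}
Implicit constants depend only on the fixed parameters of the statement concerned, such as $H$, $\delta$ and the assumed bounds on $\frac mn$.
In asymptotic statements, $n$ is taken to be large.

\begin{Definition}
A \emph{switching} on a finite set $\mathcal S$ of graphs assigns to each member of $\mathcal S$ one or more graphs, its \emph{outputs}.
For $\cA\subseteq\mathcal S$, let $\cA'$ be the set of all outputs of members of $\cA$.
The switching has \emph{cost} $t$ if $|\cA|\le t|\cA'|$ for every $\cA\subseteq\mathcal S$.
It is \emph{local} if, up to isomorphism, each output is obtained from its input by $O(1)$ \emph{edits}, where an edit inserts or deletes an edge or an isolated vertex.
\end{Definition}

If each input can be switched in at least $a$ ways, and each output arises in at most $b$ ways altogether, then the switching has cost $b/a$.
Costs multiply when switchings are performed in succession.
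They add when $\mathcal S$ is split into parts with a separate switching on each.

We begin with edges.
For $m=3n-o(n)$, the proof of Theorem~14 of~\cite{dowejc} deletes the side of a triangle opposite a vertex of small degree.
Sparser graphs need not have triangles, but we can use any short face if we first join such a vertex to the rest of it (see Figure~\ref{starfig}).

\begin{Lemma}\label{edge}
Fix $\delta>0$.
On the set of $G\in\cP(n,m)$ with $m-n+\kappa(G)\ge\delta n$, there is a local switching of cost $O(1)$ that has outputs in $\cP(n,m-1)$ and preserves $\kappa$.
\end{Lemma}
\begin{pf}
Fix a drawing of $G$.
It has more than $\delta n$ faces, and $G$ is not a forest.
Choose a cycle $C_F$ in the boundary of each face $F$.
Let $D=\lceil36/\delta\rceil$, and let $U$ be the set of vertices of degree greater than $D$, so that $|U|\le6n/D$.

Since $\sum_F|C_F|\le2m\le6n$, at most $6n/D$ faces have $|C_F|>D$.
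Since $U$ spans at most $3|U|$ edges, and a cycle has at least three, at most $2|U|\le12n/D$ faces have $V(C_F)\subseteq U$.
So for at least $\delta n/2$ faces $F$, the cycle $C_F$ has length at most $D$ and contains a vertex $x$ of degree at most $D$.

Choose such a face.
Inside it, join $x$ to all the other vertices of $C_F$ to which it is not yet adjacent.
This adds $s\le|C_F|-3$ edges.
Then delete $s+1$ of the $|C_F|-2$ edges of the path $C_F-x$.
The output lies in $\cP(n,m-1)$.
The vertices of $C_F$ are still connected through $x$, so $\kappa$ is unchanged.

In the output, $x$ has degree at most $2D$, and its closed neighbourhood contains $V(C_F)$, where all the changes took place.
Given the output, there are therefore at most $n$ possibilities for $x$, then $O(1)$ for $G$ and $C_F$, and then at most two for $F$.
The cost is $O(n)/(\delta n/2)=O(1)$.
\end{pf}

\begin{figure}[ht]
\centering
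\setlength{\unitlength}{1cm}
\begin{picture}(7,2.6)(0,-0.4)
\put(1,0){\line(-1,1){1}}\put(1,0){\line(1,1){1}}
\put(0,1){\line(1,2){0.5}}\put(2,1){\line(-1,2){0.5}}\put(0.5,2){\line(1,0){1}}
\put(3,1){\vector(1,0){1}}
\put(6,0){\line(-1,1){1}}\put(6,0){\line(1,1){1}}
\put(6,0){\line(-1,4){0.5}}\put(6,0){\line(1,4){0.5}}
\multiput(1,0)(5,0){2}{\circle*{0.12}}
\multiput(0,1)(5,0){2}{\circle*{0.12}}
\multiput(2,1)(5,0){2}{\circle*{0.12}}
\multiput(0.5,2)(5,0){2}{\circle*{0.12}}
\multiput(1.5,2)(5,0){2}{\circle*{0.12}}
\multiput(0.9,-0.4)(5,0){2}{$x$}
\end{picture}
\caption{Saving an edge by turning a cycle into a star.}\label{starfig}
\end{figure}

Next come vertices.
Norine, Seymour, Thomas and Wollan~\cite{nstw} bounded the size of minor-closed classes by an induction that contracts edges whose ends both have bounded degree.
We combine their idea with the familiar retriangulation of the hole left by a vertex, which controls the number of edges lost.

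\begin{Lemma}\label{vertex}
Fix $\delta>0$ and let $m\ge\delta n$.
There is a local switching of cost $O(n)$ from $\cP(n,m)$ to $\bigcup_{j=1}^3\cP(n-1,m-j)$.
\end{Lemma}
\begin{pf}
Given $G\in\cP(n,m)$, let $U$ be the set of vertices of degree greater than $36$, and let $Y$ be the set of vertices outside $U$ with at least three neighbours in $U$.
The bipartite edge bound gives $3|Y|\le2(|Y|+|U|)$, so $|U\cup Y|\le3|U|\le m/6$.
At least $m/3$ vertices are not isolated.
Hence we have at least $m/6$ choices for a non-isolated vertex $v\notin U\cup Y$.

Let $v$ have degree $d\le36$.
Delete $v$.
If $d=1$, add nothing.
If $d=2$, join the two neighbours of $v$ unless they are already adjacent.

If $d\ge3$, then $v$ has a neighbour $x\notin U$.
Regard the neighbours of $v$, in their cyclic order in a drawing of $G$, as the corners of a convex polygon.
Any non-crossing set of sides and diagonals can be drawn alongside the deleted edges.
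Two crossing diagonals cannot both be edges of $G$, since the triangle formed by $v$ and one of them would separate the ends of the other.
Now add all the sides and diagonals at $x$ that are not edges of $G$.
The added diagonals cut the polygon into cells.
While some cell has at least four corners, it has two crossing diagonals, and we add one that is not an edge of $G$.
When this stops the polygon is triangulated, so we have added exactly $d-3$ diagonals and at most two sides.

In every case the net loss is one, two or three edges.
Relabel the remaining vertices with $[n-1]$, keeping their order.

In the output, the old neighbourhood of $v$ is a single vertex, or the two ends of an edge, or a subset of the closed neighbourhood of a vertex $x$ of degree at most $72$.
So there are $O(n)$ possibilities for this set, $O(1)$ for the edges added within it, and $n$ for the label $v$.
The cost is $O(n^2)/(m/6)=O(n)$.
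\end{pf}

The estimates needed for adding an edge are known (see~\cite{gm} and Section~2 of~\cite{dowejc}), and we include their short proof.
Note first that each vertex has at least $\kappa(G)-1$ vertices outside its component, so
\begin{equation}\label{pairs}
\text{at least $(\kappa(G)-1)n/2$ pairs of vertices lie in different components of $G$.}
\end{equation}

\begin{Lemma}\label{add}
Adding an edge, subject to planarity, is a local switching from $\cP(n,m)$ to $\cP(n,m+1)$ whose cost is $O(1)$ if $\limsup\frac mn<3$, is $o(1)$ if $\limsup\frac mn\le1$, and is $O(1/n)$ if $\limsup\frac mn<1$.
\end{Lemma}
\begin{pf}
Each output arises in $m+1=O(n)$ ways, so in the three cases we need $\Omega(n)$, $\omega(n)$ and $\Omega(n^2)$ choices for the new edge.
A triangulation containing $G$ provides $3n-6-m$ choices, which settles the first case.
The third follows from~\eqref{pairs}, as $\kappa(G)\ge n-m$.

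The second also follows from~\eqref{pairs} if $\kappa(G)\ge\sqrt n$.
Otherwise a drawing of $G$ has $f\le\max\{m-n,0\}+\sqrt n+1=o(n)$ faces.
Assign each vertex to one incident face.
By convexity, at least $\frac n2(\frac nf-1)=\omega(n)$ pairs of vertices are assigned to a common face, and all but at most $m$ of these pairs can be used.
\end{pf}

We can now set aside a prescribed number of vertices and edges.

\begin{Lemma}\label{room}
Fix integers $h\ge1$ and $\ell\ge0$, and let $\liminf\frac mn>0$.
In each of the following cases there is a local switching from $\cP(n,m)$ to $\cP(n-h,m-\ell)$ of cost $\rho n^h$:
\begin{itemize}
\item[(a)] $1<\liminf\frac mn\le\limsup\frac mn<3$, with $\rho=O(1)$;
\item[(b)] $\ell=3h$ and $\liminf\frac mn>1$, with $\rho=O(1)$;
\item[(c)] $\ell\le h$ and $\limsup\frac mn<3$, with $\rho=O(1)$;
\item[(d)] $\ell<h$ and $\limsup\frac mn\le1$, with $\rho=o(1)$, and with $\rho=O(1/n)$ if $\limsup\frac mn<1$.
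\end{itemize}
\end{Lemma}
\begin{pf}
Apply Lemma~\ref{vertex} $h$ times.
At cost $O(n^h)$, we reach $\cP(n-h,m-j)$ for some $j$ with $h\le j\le3h$.
If $j<\ell$, remove $\ell-j$ edges by Lemma~\ref{edge}.
If $j>\ell$, add $j-\ell$ edges by Lemma~\ref{add}.
Both operations have cost $O(1)$ in case~(a).
Case~(b) needs only removals, and cases~(c) and~(d) need only additions.
In case~(d) there is always at least one addition, which supplies the small factor.
\end{pf}

\section{Components I: Lower Bounds}\label{low}

All the lower bounds in Table~\ref{cpttab} will come from one inequality, obtained by building $H$ out of the vertices and edges that Lemma~\ref{room} sets aside.
From now on, $H$ is a fixed planar graph with $h$ vertices and $\ell$ edges.
Probabilities always refer to $P_{n,m}$.

\begin{Lemma}\label{plant}
Let $H$ be connected, and let $X$ count the components isomorphic to $H$.
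In each case of Lemma~\ref{room}, there is a constant $C\in\mathbb N$ such that, for all integers $k\ge0$,
\[
\pr[X\le k]\le C\rho\,(k+C)\,\pr[1\le X\le k+C].
\]
\end{Lemma}
\begin{pf}
Apply Lemma~\ref{room} to $\cA=\{G\in\cP(n,m):X(G)\le k\}$, so that $|\cA|\le\rho n^h|\cA'|$.
Choose $G'\in\cA'$ and an $h$-set $W\subseteq[n]$.
Put a copy of $H$ on $W$, and put $G'$ on $[n]\setminus W$, keeping the order of its labels.
The result lies in $\cP(n,m)$.
An edit changes $X$ by at most two, so the result has $1\le X\le k+C$ for a suitable constant $C$.
It arises in at most $k+C$ ways, because $G'$ can be read off once $W$ is known.
Hence
\[
\binom nh|\cA'|\le(k+C)\,\pr[1\le X\le k+C]\,|\cP(n,m)|,
\]
and the lemma follows on increasing $C$.
\end{pf}

\begin{Theorem}\label{positive}
Let $H$ be connected and let $\limsup\frac mn<3$.
Suppose that $\liminf\frac mn>1$, or that $\ell\le h$ and $\liminf\frac mn>0$.
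Then
\[
\liminf_{n\to\infty}\pr[P_{n,m}\text{ has a component isomorphic to }H]>0.
\]
\end{Theorem}
\begin{pf}
Case (a) or (c) of Lemma~\ref{room} holds.
Taking $k=0$ in Lemma~\ref{plant} gives $\pr[X=0]\le O(1)\,\pr[X\ge1]$.
\end{pf}

The same kind of inequality gives exponential bounds when it is iterated.

\begin{Lemma}\label{tail}
Fix $C\in\mathbb N$ and let $\lambda=1/(8C^2)$.
Suppose that a random variable $X$ satisfies $\pr[X\le k]\le\frac{C(k+C)}n\,\pr[X\le k+C]$ for all integers $k\ge0$.
If $n$ is large, then $\pr[X\le\lambda n]<e^{-\lambda n}$.
\end{Lemma}
\begin{pf}
Let $j=\lfloor2\lambda n\rfloor$.
For $k=jC,(j+1)C,\ldots,(2j-1)C$, the factor $C(k+C)/n$ is at most $\frac12$.
So $\pr[X\le\lambda n]\le\pr[X\le jC]\le2^{-j}<e^{-\lambda n}$.
\end{pf}

\begin{Theorem}\label{tree}
Let $H$ be a tree and let $0<\liminf\frac mn\le\limsup\frac mn\le1$.
Then
\[
\pr[P_{n,m}\text{ has a component isomorphic to }H]\to1.
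\]
If $\limsup\frac mn<1$, then there is a constant $\lambda>0$ such that, for large $n$, there are more than $\lambda n$ such components with probability greater than $1-e^{-\lambda n}$.
\end{Theorem}
\begin{pf}
Case (d) of Lemma~\ref{room} holds, so Lemma~\ref{plant} gives $\pr[X=0]\le C^2\rho=o(1)$.
If $\limsup\frac mn<1$, then $\rho=O(1/n)$, and Lemma~\ref{plant} gives the hypothesis of Lemma~\ref{tail} after increasing $C$.
\end{pf}

\section{Components II: Upper Bounds}\label{up}

We shall first deal with components that contain a cycle (Theorem~\ref{cyccpt}), and then finish Table~\ref{cpttab} by bounding the probability of connectedness (Theorem~\ref{conn}).

The construction for components with a cycle is that of Theorems~12 and~13 of~\cite{dowejc}.
The next lemma, whose iteration resembles the last step of Theorem~18 there, spares us from keeping track of constants.

\begin{Lemma}\label{descent}
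Let $X$ be a non-negative integer-valued function on $\cP(n,m)$, and let $C,N>0$.
Suppose that each $G$ can be turned in at least $X(G)N$ ways into a member of $\cP(n,m)$ with a smaller value of $X$, and that each graph arises in at most $CN$ ways.
Then $\pr[X=0]\ge\frac12(1+C)^{-2C}$.
\end{Lemma}
\begin{pf}
Counting all the ways gives $\mathbf E X\le C$, so $\pr[X\le2C]\ge\frac12$ by Markov's inequality.
Counting those that start from $X=k\ge1$ gives $\pr[X=k]\le C\,\pr[X\le k-1]$.
By induction, $\pr[X\le k]\le(1+C)^k\,\pr[X=0]$, and we take $k=\lfloor2C\rfloor$.
\end{pf}

\begin{Theorem}\label{cyccpt}
Let $H$ be connected, and let $p_n$ be the probability that $P_{n,m}$ has a component isomorphic to $H$.
\begin{itemize}
\item[(i)] If $\ell>h$ and $\limsup\frac mn\le1$, then $p_n\to0$.
\item[(ii)] If $\ell=h$, then $\limsup p_n<1$ for every $m(n)$.
\end{itemize}
\end{Theorem}
\begin{pf}
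Let $X(G)$ count the components isomorphic to $H$.
Choose one of them, reduce it to a spanning tree, and join its least vertex to any vertex outside it.
This gives at least $X(G)(n-h)$ ways to reach $\cP(n,m-\ell+h)$.
Each output arises in $O(n)$ ways: the new edge is a cut-edge, a choice of this edge and one of its ends determines the tree, and there are then $O(1)$ possibilities for the deleted edges.

In case (i), we thus have a switching of cost $O(1)$ on the graphs with $X\ge1$.
By Lemma~\ref{add}, adding $\ell-h\ge1$ edges returns us to $\cP(n,m)$ at cost $o(1)$.
Hence $p_n=o(1)$.

In case (ii), the output already lies in $\cP(n,m)$.
Its new component has more than $h$ vertices, so $X$ has decreased, and Lemma~\ref{descent} applies with $N=n-h$.
\end{pf}

For connectivity we use the argument of McDiarmid, Steger and Welsh~\cite{msw}, in which an edge is added between two components.
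Lemma~\ref{edge} supplies that edge, so the argument works with $m$ fixed.

\begin{Lemma}\label{kappa}
For each $\delta>0$ there is a constant $C$ such that, whenever $k\ge1$ and $m-n+k\ge\delta n$,
\[
\pr[\kappa=k+1]\le\frac Ck\left(3-\frac mn\right)\pr[\kappa=k].
\]
\end{Lemma}
\begin{pf}
If a graph in $\cP(n,m)$ has $\beta$ cut-edges, then deleting them leaves more than $\beta$ components.
So $m-\beta\le3n-3\beta$, that is, $\beta\le(3n-m)/2$.

Now take a graph with $k+1$ components.
Remove an edge by Lemma~\ref{edge}, at a cost $C=C(\delta)$, and then add an edge between two components.
The output lies in $\cP(n,m)$ and has $k$ components.
By~\eqref{pairs}, there are at least $kn/2$ choices for the added edge, and it is a cut-edge of the output.
So the second step has cost $(3n-m)/(kn)$.
\end{pf}

\begin{Theorem}\label{conn}
For each $b>1$ there is a constant $C$ such that, whenever $bn\le m\le3n-6$,
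\[
\pr[P_{n,m}\text{ is connected}]\ge e^{-C(3-m/n)}.
\]
In particular, this probability is bounded away from $0$, and it tends to $1$ if $\frac mn\to3$.
\end{Theorem}
\begin{pf}
With $\delta=b-1$, Lemma~\ref{kappa} applies to every $k\ge1$.
Writing $\mu=C(3-\frac mn)$, we get $\pr[\kappa=k+1]\le\frac{\mu^k}{k!}\pr[\kappa=1]$ for all $k\ge0$.
Summing over $k$ gives $1\le e^\mu\,\pr[\kappa=1]$.
\end{pf}

A connected graph on more than $h$ vertices has no component isomorphic to $H$, so Table~\ref{cpttab} is proved.

\section{Subgraphs}\label{sub}

Every component is a subgraph, so Section~\ref{low} already gives some of the lower bounds in Table~\ref{subtab}.
We shall obtain the remaining entries by considering in turn $\liminf\frac mn>1$, $\limsup\frac mn<1$ and $\frac mn\to1$.

In two of the proofs we need to recognise a subgraph that we have inserted.
For a fixed connected graph $T$, call $W\subseteq V(G)$ a \emph{$T$-patch} if $G[W]$ is isomorphic to $T$ and at most six edges join $W$ to the rest of $G$.
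Let $\nu_T(G)$ be the largest number of vertex-disjoint copies of $T$ in $G$.
An edit changes $\nu_T$ by at most one.

\begin{Lemma}\label{patch}
Every graph $G$ has $O(\nu_T(G))$ $T$-patches.
\end{Lemma}
\begin{pf}
A patch is a connected set of $|T|$ vertices, each of degree at most $|T|+5$ in $G$.
So any vertex lies in $O(1)$ patches.
Every patch meets the $|T|\,\nu_T(G)$ vertices of a largest family of disjoint copies of $T$.
\end{pf}

For $\liminf\frac mn>1$, we repeat the proof of Lemma~\ref{plant}, but attach the new piece by six edges, as in the `6-appearances' of~\cite{dow}.
The choice of where to attach it gains a factor of order $n$.

\begin{Theorem}\label{dense}
Let $H$ be any fixed planar graph and let $\liminf\frac mn>1$.
Then there is a constant $\lambda>0$ such that, for large $n$,
\[
\pr[P_{n,m}\text{ has more than $\lambda n$ vertex-disjoint copies of }H]>1-e^{-\lambda n}.
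\]
\end{Theorem}
\begin{pf}
Fix a triangulation $T$ on $t\ge4$ vertices that contains $H$.
Given $k\ge0$, apply Lemma~\ref{room}(b) to $\cA=\{G\in\cP(n,m):\nu_T(G)\le k\}$.
We obtain $\cA'\subseteq\cP(n-t,m-3t)$ with $|\cA|\le O(n^t)|\cA'|$.

For each $G'\in\cA'$, fix a plane triangulation of which $G'$ is a spanning subgraph.
Choose one of its $2(n-t)-4$ faces and a $t$-set $W\subseteq[n]$.
Relabel $G'$ with $[n]\setminus W$, keeping the order, and draw a copy of $T$ on $W$ inside the chosen face.
Join the outer triangle of this copy to the three corners of the face by six non-crossing edges, two at each corner.
We have added $(3t-6)+6=3t$ edges to $G'$.
So each $G'$ gives $\Omega(n^{t+1})$ ways to build a graph in $\cP(n,m)$, and each graph built has $\nu_T\le k+O(1)$.

In such a graph, $W$ is a $T$-patch, and it determines both $G'$ and the face.
By Lemma~\ref{patch}, the graph therefore arises in $O(k+1)$ ways.
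It follows that
\[
\pr[\nu_T\le k]\le\frac{C(k+C)}n\,\pr[\nu_T\le k+C]
\]
for some constant $C\in\mathbb N$ independent of $k$, and Lemma~\ref{tail} completes the proof.
\end{pf}

For $\limsup\frac mn<1$, we redistribute the edges of a copy of $H$, as in Theorems~18 and~22 of~\cite{dowejc}.
With Lemma~\ref{descent}, one count serves for both results.

\begin{Theorem}\label{sparse}
Let $H$ be connected, let $\limsup\frac mn<1$, and let $q_n$ be the probability that $P_{n,m}$ contains a copy of $H$.
Then $q_n\to0$ if $\ell>h$, and $\limsup q_n<1$ if $\ell=h$.
\end{Theorem}
\begin{pf}
If $\ell=h$, we may replace $H$ by its unique cycle.
Let $X(G)$ count the copies of $H$.
Delete the $\ell$ edges of one copy, and then insert $\ell$ edges one at a time, each between two components of the current graph.
There are always at least $n-m=\Omega(n)$ components, so by~\eqref{pairs} this can be done in $X(G)\,\Omega(n^{2\ell})$ ways.
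Each output lies in $\cP(n,m)$ and arises in at most $m^\ell n^h=O(n^{\ell+h})$ ways, since it suffices to name the inserted edges in order and the deleted copy.

If $\ell>h$, this gives $q_n\le\mathbf EX=O(n^{h-\ell})\to0$.
If $H$ is a cycle, then $X$ always decreases, because the inserted edges create no cycle.
So Lemma~\ref{descent} applies, with $N$ of order $n^{2\ell}$.
\end{pf}

The last entry concerns unicyclic $H$ when $\frac mn\to1$.
As in Theorem~21 of~\cite{dowejc}, we pay for the edge that attaches $H$ by leaving one vertex isolated.
The bound that we need on the number of isolated vertices follows from Lemma~\ref{kappa}.

\begin{Theorem}\label{critical}
Let $H$ be connected with $\ell=h$, and let $\frac mn\to1$.
Then
\[
\pr[P_{n,m}\text{ contains a copy of }H]\to1.
\]
\end{Theorem}
\begin{pf}
Fix $\delta>0$.
For large $n$, every $k\ge\delta n$ satisfies $m-n+k\ge\delta n/2$.
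Summing the inequality of Lemma~\ref{kappa} over these $k$, with $C=C(\delta/2)$, gives
\begin{equation}\label{few}
\pr[\kappa\ge\delta n+1]\le\frac{3C}{\delta n}\to0.
\end{equation}

Let $\cA$ be the set of graphs in $\cP(n,m)$ with $\kappa<\delta n+1$ and no copy of $H$.
The implicit constants below do not depend on $\delta$.
Lemma~\ref{room}(c) gives $\cA'\subseteq\cP(n-h-1,m-h-1)$ with $|\cA|\le O(n^{h+1})|\cA'|$.

Given $G'\in\cA'$, choose an $h$-set $W\subseteq[n]$ and a label $z\notin W$.
Put a copy of $H$ on $W$, leave $z$ isolated, and put $G'$ on the other labels, keeping their order.
Then join the least vertex of $W$ to any vertex of $G'$.
Thus each $G'$ gives $\Omega(n^{h+2})$ ways to build a graph in $\cP(n,m)$.

Up to isomorphism, each graph built is within $O(1)$ edits of a member of $\cA$.
So it has at most $\delta n+O(1)$ isolated vertices and, by Lemma~\ref{patch}, $O(1)$ $H$-patches.
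Since $z$ and $W$ determine the construction, the graph arises in $O(\delta n+1)$ ways.
Hence
\[
\frac{|\cA|}{|\cP(n,m)|}\le\frac{O(n^{h+1})\,O(\delta n+1)}{\Omega(n^{h+2})}=O\left(\delta+\frac1n\right).
\]
Together with~\eqref{few}, this shows that the probability of having no copy of $H$ has upper limit $O(\delta)$.
As $\delta$ was arbitrary, that probability tends to $0$.
\end{pf}

\begin{thebibliography}{10}

\bibitem{die} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{dow} C.~Dowden, \emph{Uniform random planar graphs with degree constraints}, D.Phil.\ thesis, University of Oxford, 2008; arXiv:1307.5727.

\bibitem{dowejc} C.~Dowden, The evolution of uniform random planar graphs, \emph{Electron.\ J.\ Combin.} 17 (2010), R7; arXiv:1101.5110.

\bibitem{dks} C.~Dowden, M.~Kang and P.~Spr\"ussel, The evolution of random graphs on surfaces, \emph{SIAM J.\ Discrete Math.} 32 (2018), 695--727.

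\bibitem{gm} S.~Gerke and C.~McDiarmid, On the number of edges in random planar graphs, \emph{Combin.\ Probab.\ Comput.} 13 (2004), 165--183.

\bibitem{ger} S.~Gerke, C.~McDiarmid, A.~Steger and A.~Wei{\ss}l, Random planar graphs with $n$ nodes and a fixed number of edges, \emph{Proc.\ 16th ACM-SIAM Symposium on Discrete Algorithms} (2005), 999--1007.

\bibitem{gim} O.~Gim\'enez and M.~Noy, Asymptotic enumeration and limit laws of planar graphs, \emph{J.\ Amer.\ Math.\ Soc.} 22 (2009), 309--329.

\bibitem{kl} M.~Kang and T.~\L uczak, Two critical periods in the evolution of random planar graphs, \emph{Trans.\ Amer.\ Math.\ Soc.} 364 (2012), 4239--4265.

\bibitem{msw} C.~McDiarmid, A.~Steger and D.~J.~A.~Welsh, Random planar graphs, \emph{J.\ Combin.\ Theory Ser.\ B} 93 (2005), 187--205.

\bibitem{nstw} S.~Norine, P.~Seymour, R.~Thomas and P.~Wollan, Proper minor-closed families are small, \emph{J.\ Combin.\ Theory Ser.\ B} 96 (2006), 754--757.

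\end{thebibliography}

\end{document}
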